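\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\numberwithin{equation}{section}

\newcommand{\lct}{\mathrm{lct}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Supp}{\mathrm{Supp}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\tA}{\mathbb{A}}
\newcommand{\tD}{\mathbb{D}}
\newcommand{\tE}{\mathbb{E}}

\title[$\alpha$-invariants of del Pezzo surfaces via concavity]
{$\alpha$-invariants of singular del Pezzo surfaces\\ of degree one via concavity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Cheltsov and Kosta that
determines the $\alpha$-invariants of del Pezzo surfaces of degree one
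with Du Val singularities. Their local inequality and the study of
individual singular loci are replaced by elementary estimates for one
piecewise linear function on the dual graph of a singular point.
\end{abstract}

\maketitle

Throughout, the ground field is $\mathbb{C}$, and surfaces are normal and
projective.

\section{Introduction}
\label{section:intro}

Let $X$ be a del Pezzo surface with Du Val singularities. We write
$\mathrm{c}(X,D)$ for the log canonical threshold of an effective
$\QQ$-divisor $D$, and $\mathrm{c}_P(X,D)$ for its threshold at a point
$P$. The algebraic versions of Tian's $\alpha$-invariants are
$$
\lct_k(X)=\inf\Big\{\mathrm{c}\big(X,\tfrac1kB\big)\ \Big|\ B\in|-kK_X|\Big\},
\qquad \lct(X)=\inf_{k\geqslant 1}\lct_k(X).
$$
Using pencils in $|-kK_X|$ in place of divisors, one gets the number
$\lct_{k,2}(X)$. These invariants give criteria for the existence of an
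orbifold K\"ahler--Einstein metric.

\begin{theorem}[{\cite{Ti87}, \cite{DK01}, \cite{CW10}, \cite{Wa10}}]
\label{theorem:KE}
If $\lct(X)>2/3$, or more generally if $\lct_{k,2}(X)>2/3$ for all $k$,
then $X$ is K\"ahler--Einstein.
\end{theorem}

The number $\lct(X)$ was found in \cite{Ch08} for smooth surfaces, and in
\cite{Ch09} and \cite{PW10} for singular surfaces with $K_X^2\geqslant 2$.
From now on we suppose that $K_X^2=1$. Then $X$ is a sextic
$$
w^2=g(x,y,z)
$$
in $\mathbb{P}(1,1,2,3)$, where $g$ is a monic cubic in $z$. Let
$R\subset\mathbb{P}(1,1,2)$ be the curve $g=0$, which is the branch curve
of the double cover $X\to\mathbb{P}(1,1,2)$. Park computed $\lct_1(X)$ in
\cite{Pa03}. The purpose of this paper is to give a new proof of the
following result of Cheltsov and Kosta (see also \cite{Ko09}).

\begin{theorem}[{\cite[Theorem~1.26]{CK14}}]
\label{theorem:main}
One has
$$
\lct(X)=\begin{cases}
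\lct_2(X)=1/3&\text{if $X$ has a point of type $\tD_8$},\\
\lct_2(X)=2/5&\text{if $X$ has a point of type $\tD_7$},\\
\lct_3(X)=1/2&\text{if $X$ has a point of type $\tA_8$},\\
\lct_2(X)=1/2&\text{if $X$ has a point of type $\tA_7$ and $R$ is reducible},\\
\lct_3(X)=3/5&\text{if $X$ has a point of type $\tA_7$ and $R$ is irreducible},\\
\lct_2(X)=2/3&\text{if $X$ has a point of type $\tA_5$ or $\tA_6$},\\
\lct_2(X)=\min\{\lct_1(X),4/5\}&\text{if $X$ has a point of type $\tA_4$},\\
\lct_1(X)&\text{otherwise}.
\end{cases}
$$
If $\Sing(X)$ is of type $\tA_7+\tA_1$, then $R$ is reducible.
\end{theorem}

\begin{remark}
In \cite{CK14}, the points $\tD_8$, $\tD_7$ and $\tA_8$ are required to be
the only singular points of $X$. This is automatic. The $(-2)$-curves on
the minimal resolution span a sublattice of the unimodular lattice
$K^{\perp}$ of rank $8$, and the discriminant of $\tD_7+\tA_1$ is not a
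square.
\end{remark}

The same argument gives the second result of Cheltsov and Kosta.

\begin{theorem}[{\cite[Theorem~1.20]{CK14}}]
\label{theorem:pencils}
If every singular point of $X$ is of type $\tA_m$ with $m\leqslant 6$, then
$\lct_{k,2}(X)>2/3$ for all $k$.
\end{theorem}

By Theorem~\ref{theorem:KE}, such surfaces are K\"ahler--Einstein. The
K\"ahler--Einstein del Pezzo surfaces with Du Val singularities have since
been classified in \cite{OSS16}.

The proof in \cite{CK14} rests on a local inequality with six auxiliary
parameters \cite[Theorem~1.28]{CK14}. It also uses the connectedness
theorem, results on weakly exceptional singularities \cite{Pr00}, the
cases $\tA_1$ and $\tA_2$ from \cite{Ch08}, and the list of singular loci
from \cite{Ur83}. The curves it needs are constructed by birational
contractions that depend on the singular locus. We use none of this. Our
local tool is the following.

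Let $P$ be a Du Val singular point of a surface $S$, and let $E$ be the
reduced exceptional curve of its minimal resolution. Call a prime divisor
$F$ over $S$ \emph{toric} if it is a component of $E$, or if it appears
when one repeatedly blows up nodes of the reduced total transform of $E$.
Denote by $A(F)$ its log discrepancy with respect to $S$. For an effective
$\QQ$-divisor $D$ on $S$ with proper transform $\bar D$ on the minimal
resolution, put
$$
T(D)=\sup\Big\{\frac{\ord_F(D)}{A(F)}\ \Big|\ F\ \text{is toric}\Big\}.
$$

\begin{theorem}
\label{theorem:local}
One has
$T(D)\leqslant 1/\mathrm{c}_P(S,D)\leqslant\max\{T(D),\ \bar D\cdot E\}$.
\end{theorem}

On the surface $X$ we can always reduce to the case
$\bar D\cdot E\leqslant 1$. At a point of type $\tA_m$, the number $T(D)$
is then the maximum of a concave function on $[0,m+1]$ that vanishes at
both ends, and whose slope drops by at most $1$ in total. So
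$T(D)\leqslant (m+1)/4$, which is all we need for $m\leqslant 5$. For
larger $m$ we add one observation: a $(-1)$-curve forces the function to
have a corner at a prescribed place (Lemma~\ref{lemma:corner}). The
$(-1)$-curves come from the Riemann--Roch theorem, so the other singular
points of $X$ play almost no role.

Several ingredients are borrowed. The removal of an anticanonical curve
from $D$ by convexity is taken from \cite{Ch08} and \cite{CK14}. The
extremal divisors are those found in \cite{CK14}, and the linear
inequalities used there express the concavity of our function on the
integers. Computing thresholds of curves by monomial valuations goes back
to Varchenko (see \cite[Theorem~6.40]{KSC04} and \cite{Pae24}), and
piecewise linear functions on dual graphs are a standard device
\cite{FJ04}. The proof of Theorem~\ref{theorem:local} is close in spirit
to the blow up inductions in \cite{Ch14}. The special role of the fork at
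points of type $\tD$ and $\tE$ is known from \cite{Pr00}.

The plan is as follows:
\begin{itemize}
\item Section~\ref{section:preliminaries} recalls standard facts,
\item Section~\ref{section:local} proves Theorem~\ref{theorem:local} and
describes the function,
\item Section~\ref{section:cyclic} treats a point of type $\tA$,
\item Section~\ref{section:non-cyclic} treats a point of type $\tD$ or $\tE$,
\item Section~\ref{section:global} deduces Theorems~\ref{theorem:main}
and~\ref{theorem:pencils}.
\end{itemize}

\section{Preliminaries}
\label{section:preliminaries}

It is convenient to work with $\theta_P(D)=1/\mathrm{c}_P(X,D)$. This is
the supremum of $\ord_F(D)/A(F)$ over all prime divisors $F$ over $X$
whose center contains $P$, so it is a convex function of $D$.

\begin{remark}
\label{remark:convexity}
Let $D\ne\Delta$ be effective $\QQ$-divisors with
$D\sim_{\QQ}\Delta\sim_{\QQ}-K_X$. Let $\lambda$ be the largest number
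such that $D-\lambda\Delta$ is effective. Then $0\leqslant\lambda<1$ and
$D=\lambda\Delta+(1-\lambda)D'$, where $D'\sim_{\QQ}-K_X$ is effective and
does not contain some component of $\Delta$. Moreover,
$$
\theta_P(D)\leqslant\lambda\theta_P(\Delta)+(1-\lambda)\theta_P(D').
$$
\end{remark}

We use inversion of adjunction in its simplest form.

\begin{lemma}[{\cite[Exercise~6.31]{KSC04}, \cite[Theorem~7]{Ch14}}]
\label{lemma:adjunction}
Let $O$ be a smooth point of a surface $S$, let $F$ be an irreducible
curve that passes through $O$ and is smooth there, and let $B$ be an
effective $\QQ$-divisor not containing $F$. If $(B\cdot F)_O\leqslant 1$,
then $(S,F+B)$ is log canonical at $O$.
\end{lemma}

Let $\pi\colon\bar X\to X$ be the minimal resolution. A bar will denote
the proper transform on $\bar X$, and $K=K_{\bar X}=\pi^*K_X$. The surface
$\bar X$ is rational of Picard rank $9$, so $\pi$ contracts at most $8$
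curves. The system $|-K_X|$ is a pencil whose only base point, $x=y=0$, is
a smooth point of $X$. Its members are reduced and irreducible, and all
but finitely many of them are smooth and miss $\Sing(X)$ (see \cite{De80}).
Blowing up the base point turns their pull backs to $\bar X$ into Kodaira
fibers, which gives the following.

\begin{lemma}[{\cite[\S3]{Pa03}}]
\label{lemma:Kodaira}
Let $C\in|-K_X|$. If $C$ contains a singular point $P$ of $X$, then
$\pi^*C=\bar C+\Phi$, where $\Phi$ is the fundamental cycle of $P$. The
number $\mathrm{c}(X,C)$ equals $1$, $1/2$, $1/3$, $1/4$, $1/6$ if $C$
contains a point of type $\tA_m$ with $m\geqslant 3$, $\tD_m$, $\tE_6$,
$\tE_7$, $\tE_8$, respectively. In all other cases
$\mathrm{c}(X,C)\geqslant 2/3$.
\end{lemma}

Given a point $P\in X$, fix a curve $C\in|-K_X|$ through $P$. We say that
an effective $\QQ$-divisor $D\sim_{\QQ}-K_X$ is \emph{admissible} at $P$
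if $C\not\subset\Supp(D)$. If $P$ is singular, we denote by $E$ the
reduced exceptional curve over $P$.

\begin{lemma}
\label{lemma:admissible}
Let $D$ be admissible at $P$. If $P$ is smooth, then
$\theta_P(D)\leqslant 1$. If $P$ is singular, then
$\bar D\cdot E\leqslant\bar D\cdot\Phi\leqslant 1$.
\end{lemma}

\begin{proof}
In the first case $\mathrm{mult}_P(D)\leqslant D\cdot C=1$, and we apply
Lemma~\ref{lemma:adjunction} to a general curve through $P$. In the second
case $E\leqslant\Phi$ and
$\bar D\cdot\Phi=D\cdot C-\bar D\cdot\bar C\leqslant 1$.
\end{proof}

\begin{lemma}
\label{lemma:RR}
If $M$ is a divisor on $\bar X$ with $-K\cdot M\geqslant 0$, then
$h^0(M)\geqslant 1+(M^2-K\cdot M)/2$. In particular, if $W$ is an
effective $\pi$-exceptional divisor, then the divisors $Z\in|-2K_X|$ with
$\pi^*Z\geqslant W$ form a linear system of dimension at least $3+W^2/2$.
\end{lemma}

\begin{proof}
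Since $-K$ is nef and $-K\cdot(K-M)<0$, we have $h^2(M)=0$. Now use the
Riemann--Roch theorem. For the second claim, take $M=-2K-W$.
\end{proof}

\section{Local inequality}
\label{section:local}

We keep the notation of Theorem~\ref{theorem:local} and assume that
$P\in\Supp(D)$.

\begin{proof}[Proof of Theorem~\ref{theorem:local}]
The first inequality is clear. Put $\mu=\max\{T(D),\bar D\cdot E\}$.

If $\bar D$ passes through a node of $E$, blow up this node, and replace
$\bar D$ by its proper transform and $E$ by its reduced total transform.
This lowers $\bar D\cdot E$ by the multiplicity of $\bar D$ at the node.
These multiplicities have bounded denominators, so after finitely many
steps we get a surface $\hat S$, a curve $\hat E$ and a divisor $\hat D$
that misses the nodes of $\hat E$ and satisfies
$\hat D\cdot\hat E\leqslant\mu$.

The pair $(\hat S,\hat E+\hat D/\mu)$ is log canonical along $\hat E$. At
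the nodes this is obvious, and at the other points it follows from
Lemma~\ref{lemma:adjunction}. Every component $F$ of $\hat E$ is toric, so
its coefficient in the log pull back of $(S,D/\mu)$ is
$$
1-A(F)+\ord_F(D)/\mu\leqslant 1.
$$
Hence $(S,D/\mu)$ is log canonical at $P$.
\end{proof}

Let us express $T(D)$ as the maximum of a function. Let $E_i$ be the
components of $E$, and put $a_i=\ord_{E_i}(D)$. Give every edge of the
dual graph of $E$ length $1$. At a node $O=E_i\cap E_j$, choose local
coordinates such that $E_i=\{\xi=0\}$ and $E_j=\{\eta=0\}$. For
$s\in[0,1]$, let $\nu_s$ be the monomial valuation
$$
\nu_s\Big(\sum c_{kl}\xi^k\eta^l\Big)=\min\big\{(1-s)k+sl\ \big|\ c_{kl}\ne 0\big\}.
$$
At the point of the edge $E_iE_j$ that lies at distance $s$ from $E_i$,
put
$$
f=\nu_s(D)=(1-s)a_i+sa_j+\nu_s(\bar D).
$$
Then $f(E_i)=a_i$. Finally, to every vertex with $r<2$ neighbors attach
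$2-r$ new edges of length $1$, and let $f$ decrease linearly to zero along
them. Call the resulting graph $\Gamma$. For a point of type $\tA_m$, it
is the segment $[0,m+1]$. Otherwise it consists of three arms that meet at
one vertex, the \emph{fork}.

Denote by $\delta_i\geqslant 0$ the sum of the local intersection numbers
$(\bar D\cdot E_i)_O$ over all points $O\in E_i$ that are not nodes of $E$.

\begin{lemma}
\label{lemma:concave}
The function $f$ is piecewise linear, and $\max f=T(D)$. The sum of the
slopes of $f$ along the edges of $\Gamma$ leaving $E_i$ equals
$-\delta_i-a_i$ if $E_i$ is the fork, and equals $-\delta_i$ otherwise.
The function $f$ is concave on $\Gamma$ in type $\tA$, and on each arm in
types $\tD$ and $\tE$.
\end{lemma}

\begin{proof}
The toric divisors with center $O$ correspond to pairs of coprime positive
integers $(k,l)$. They satisfy $\ord_F=(k+l)\nu_{l/(k+l)}$, and $A(F)=k+l$
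because the minimal resolution is crepant. Also $A(E_i)=1$. This gives
$\max f=T(D)$.

On each edge, $f$ is a minimum of finitely many linear functions, so it is
concave there. For small $s$, the number $\nu_s(\bar D)$ is computed by a
monomial that does not involve $\xi$, so
$\nu_s(\bar D)=s(\bar D\cdot E_i)_O$. Thus $f$ leaves $E_i$ towards $E_j$
with slope $a_j-a_i+(\bar D\cdot E_i)_O$. If $E_i$ meets $r$ curves $E_j$,
then $\bar D\cdot E_i=2a_i-\sum_j a_j$, so these $r$ slopes add up to
$(2-r)a_i-\delta_i$. Each new edge contributes $-a_i$. This gives the
formula for the slopes, and concavity at the vertices other than the fork
follows from $\delta_i\geqslant 0$.
\end{proof}

\section{A cyclic singular point}
\label{section:cyclic}

Let $P\in X$ be a point of type $\tA_m$. The surface $X$ may have other
singular points. Put $n=m+1\leqslant 9$, and number the curves
$E_1,\ldots,E_m$ along the chain. Put
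$$
\tau_P=\begin{cases}
1&\text{if $m\leqslant 3$},\\
5/4&\text{if $m=4$},\\
3/2&\text{if $m=5$ or $m=6$},\\
5/3&\text{if $m=7$ and $R$ is irreducible},\\
2&\text{if $m=7$ and $R$ is reducible, or if $m=8$}.
\end{cases}
$$
Put $k_P=3$ if $m=8$, or if $m=7$ and $R$ is irreducible. Otherwise put
$k_P=2$.

\begin{theorem}
\label{theorem:cyclic}
The following assertions hold.
\begin{itemize}
\item[(i)] If $m\geqslant 4$, then $\theta_P(Z/k_P)\geqslant\tau_P$ for
some $Z\in|-k_PK_X|$.
\item[(ii)] If $D$ is admissible at $P$, then $\theta_P(D)\leqslant\tau_P$.
\item[(iii)] If $m=5$ or $m=6$, then equality in (ii) holds for at most
one divisor $D$.
\end{itemize}
\end{theorem}

We first construct the curves we need. By a \emph{line} we mean a curve
$L\subset X$ such that $-K_X\cdot L=1$ and $L\notin|-K_X|$. By adjunction,
$\bar L^2$ is odd and at least $-1$. By the Hodge index theorem,
$\bar L^2\leqslant 1$, with equality only if $\bar L\sim -K$. So $\bar L$
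is a $(-1)$-curve.

Since $\bar L\cdot E\leqslant\bar L\cdot\pi^*C=1$, either $\bar L$ misses
$E$, or it meets $E$ transversally at one point, which lies on just one
curve $E_i$. We say that $L$ has \emph{index} $0$ in the first case and
index $i$ in the second. Solving the equations $\pi^*L\cdot E_j=0$, we get
\begin{equation}
\label{equation:order}
\ord_{E_j}(L)=\frac{\min\{j(n-i),\ i(n-j)\}}{n}.
\end{equation}
In particular, $\ord_{E_m}(L)=i/n$. If $i\geqslant 1$, then every
effective $\QQ$-divisor $\Delta$ on $X$ satisfies
\begin{equation}
\label{equation:line}
\Delta\cdot L=\pi^*\Delta\cdot\bar L\geqslant\bar\Delta\cdot\bar L+\ord_{E_i}(\Delta).
\end{equation}

\begin{lemma}
\label{lemma:two-lines}
If $n\geqslant 6$, then there are lines $L$ and $L'$ of indices $i$ and
$n-i$ such that $L+L'\in|-2K_X|$. Here either $i=3$, or else $i=4$, $n=8$
and $L=L'$. Moreover, $\ord_{E_i}(L+L')=i$.
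\end{lemma}

\begin{proof}
Put $W=\sum_j\min\{j,3,n-j\}E_j$. Then $W^2=-6$ and
$W\cdot E_j\leqslant 0$ for all $j$. By Lemma~\ref{lemma:RR}, there is a
divisor $Z\in|-2K_X|$ such that $G=\pi^*Z-W$ is effective. As $G^2=-2$,
some component of $G$ meets $G$ negatively. It has negative
self-intersection and is not $\pi$-exceptional, so it is a $(-1)$-curve.
Hence $Z=L+L'$, where both curves have anticanonical degree $1$. If one of
them were in $|-K_X|$, then so would be the other, and
Lemma~\ref{lemma:Kodaira} would give $\ord_{E_3}(Z)\leqslant 2$. But
$\ord_{E_3}(Z)\geqslant 3$. So $L$ and $L'$ are lines.

Since $\ord_{E_m}(Z)$ is a positive integer, their indices are $i$ and
$n-i$, where we may assume that $1\leqslant i\leqslant n/2$. Then
$\ord_{E_j}(Z)=\min\{j,i,n-j\}$ by \eqref{equation:order}, so
$i\geqslant 3$. Now \eqref{equation:line} gives
$2\geqslant-1+\bar L\cdot\bar L'+i$. If $i\geqslant 4$, then
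$\bar L\cdot\bar L'<0$, so $L=L'$ and $n=2i=8$.
\end{proof}

For $n\geqslant 6$, we fix $L$, $L'$ and $i$ as in
Lemma~\ref{lemma:two-lines} for the rest of this section.

\begin{lemma}
\label{lemma:third-line}
Suppose that $n\geqslant 8$ and $i=3$. Then there is a divisor
$Z\in|-3K_X|$ such that $\ord_{E_3}(Z)\geqslant n-3$. If $n=8$, then $X$
also contains lines of indices $2$ and $6$.
\end{lemma}

\begin{proof}
Put $W=\sum_j\min\{2j,n-j\}E_j$. For $n=8$ and $n=9$ we have $W^2=18-4n$
and $W\cdot\bar L=n-3$. So $M=-3K-W-2\bar L$ satisfies $M^2=K\cdot M=-1$,
and $|M|\ne\varnothing$ by Lemma~\ref{lemma:RR}. This gives a divisor
$Z=2L+L''\in|-3K_X|$ with $\pi^*Z\geqslant W$, where $-K_X\cdot L''=1$.

If $n=8$, then $\ord_{E_7}(L'')+6/8$ is an integer. So $L''$ is not
Cartier, and it is a line of index $2$. Reversing the chain and starting
from $L'$, we get a line of index $6$.
\end{proof}

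\begin{lemma}
\label{lemma:branch}
Suppose that $n=8$. If $i=4$, then $R$ is reducible. If $i=3$, then $R$ is
irreducible and $P$ is the only singular point of $X$.
\end{lemma}

\begin{proof}
A member of $|-2K_X|$ either is a sum of two members of $|-K_X|$, or is
given by $z=h(x,y)$ for a quadratic form $h$. In the second case it misses
the base point of $|-K_X|$, and it is non-reduced exactly when $z-h$
divides $g$. Since $g$ is a monic cubic in $z$, we see that $R$ is
reducible if and only if $2N\in|-2K_X|$ for some line $N$. This settles
the case $i=4$.

Let $i=3$. Then $L\cdot L'\geqslant\ord_{E_5}(L)=9/8$ by
\eqref{equation:line}, so $L$ is not numerically equivalent to $-K_X$.
Thus the Picard rank of $X$ is at least $2$, and $\pi$ contracts only
$E_1,\ldots,E_7$. Suppose that $2N\in|-2K_X|$ for a line $N$ of index $j$.
Then $1=N^2=-1+j(8-j)/8$, so $j=4$. Now \eqref{equation:line} gives
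$1=N\cdot L\geqslant\ord_{E_3}(N)=3/2$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cyclic}\,(i)]
For $n\geqslant 6$, take $Z=L+L'$ if $k_P=2$, and take the divisor from
Lemma~\ref{lemma:third-line} if $k_P=3$. In view of
Lemma~\ref{lemma:branch}, we have $\ord_{E_i}(Z)\geqslant k_P\tau_P$ in
each case.

For $n=5$, put $W=E_1+2E_2+2E_3+E_4$. Then $W^2=-4$, so the system in
Lemma~\ref{lemma:RR} is at least a pencil. Choose $Z$ in it such that
$\pi^*Z-W$ passes through $E_2\cap E_3$. Then $\pi^*Z$ has multiplicity at
least $5$ at this point, so $\theta_P(Z)\geqslant 5/2$.
\end{proof}

Now let $D$ be admissible at $P$, and let $f\colon[0,n]\to\mathbb{R}$ be
the concave function from Section~\ref{section:local}. Put $T=T(D)$. By
Theorem~\ref{theorem:local} and Lemma~\ref{lemma:admissible}, we have
$$
\theta_P(D)\leqslant\max\{T,1\}.
$$
We may assume that $T>0$. Choose $t\in(0,n)$ such that $f(t)=T$. The first
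slope of $f$ is $p=a_1$, the last one is $-q=-a_m$, and
$p+q=\bar D\cdot E$. Thus
\begin{equation}
\label{equation:basic}
T\leqslant tp,\qquad T\leqslant(n-t)q,\qquad p+q\leqslant 1,
\end{equation}
and consequently
\begin{equation}
\label{equation:parabola}
T\leqslant\frac{t(n-t)}{n}\leqslant\frac n4.
\end{equation}
Lines improve these bounds, whether or not they are components of $D$.

\begin{lemma}
\label{lemma:corner}
Suppose that $X$ contains a line of index $j\geqslant 1$. If $j<t$, then
$T\leqslant 1+\lceil t-j\rceil p$. If $j>t$, then
$T\leqslant 1+\lceil j-t\rceil q$.
\end{lemma}

\begin{proof}
Let $\lambda$ be the coefficient of this line in $D$. Then
$1\geqslant-\lambda+f(j)$ by \eqref{equation:line}. The proper transform
of the line meets $E_j$ away from the nodes of $E$, so
$\delta_j\geqslant\lambda$. By Lemma~\ref{lemma:concave}, the one-sided
derivatives of $f$ satisfy
$$
f'_-(j)-f'_+(j)=\delta_j\geqslant f(j)-1.
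$$
Hence $f(j)+f'_+(j)\leqslant 1+p$. If $j<t$, then
$0\leqslant f'_+(j)\leqslant p$, and concavity gives
$$
T\leqslant f(j)+\lceil t-j\rceil f'_+(j)\leqslant 1+\lceil t-j\rceil p.
$$
The case $j>t$ is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cyclic}\,(ii)]
If $n\leqslant 6$, or if $n=8$ and $R$ is reducible, then
\eqref{equation:parabola} is enough. In the remaining cases, the surface
$X$ contains lines of indices
$$
3,4\ \ (n=7),\qquad 2,3,5,6\ \ (n=8),\qquad 3,6\ \ (n=9).
$$
These lists are preserved when the chain is reversed, so we may assume
that $t\leqslant n/2$. By \eqref{equation:parabola}, we have
$T\leqslant 10/7$ if $n=7$ and $t\leqslant 2$, we have $T\leqslant 3/2$ if
$n=8$ and $t\leqslant 2$, and we have $T\leqslant 2$ if $n=9$ and
$t\leqslant 3$. The table below covers all other values of $t$. Its two
bounds come from \eqref{equation:basic} or from Lemma~\ref{lemma:corner},
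applied to the nearest listed index strictly to the left or to the right
of $t$. The last column follows from $p+q\leqslant 1$.
$$
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|l|l|l}
n&t&\text{left bound}&\text{right bound}&\text{conclusion}\\ \hline
7,8&2<t<3&T<3p&T\leqslant 1+q&T<3/2\\
7&t=3&T\leqslant 3p&T\leqslant 1+q&T\leqslant 3/2\\
7&3<t\leqslant 7/2&T\leqslant 1+p&T\leqslant 1+q&T\leqslant 3/2\\
8&3\leqslant t\leqslant 4&T\leqslant 1+p&T\leqslant 5q&T\leqslant 5/3\\
9&3<t\leqslant 4&T\leqslant 1+p&&T\leqslant 2\\
9&4<t\leqslant 9/2&T\leqslant 1+2p&T\leqslant 1+2q&T\leqslant 2
\end{array}
$$
In every case $T\leqslant\tau_P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:cyclic}\,(iii)]
Let $n=6$ or $n=7$, and suppose that $\theta_P(D)=3/2$. Then $T=3/2$, and
\eqref{equation:parabola} and the table show that
$3\leqslant t\leqslant n-3$. By concavity,
$f(3)\geqslant 3T/t\geqslant 9/8$, and likewise $f(n-3)\geqslant 9/8$. So
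\eqref{equation:line} implies that $\Supp(D)$ contains both $L$ and $L'$.

The divisor $\Delta=(L+L')/2$ is admissible, so
$\theta_P(\Delta)\leqslant 3/2$. If $D\ne\Delta$, then
Remark~\ref{remark:convexity} and (ii) give an admissible divisor $D'$
with $\theta_P(D')=3/2$ that does not contain one of $L$ and $L'$. We have
just seen that this is impossible. Hence $D=\Delta$.
\end{proof}

\section{A non-cyclic singular point}
\label{section:non-cyclic}

Let $P\in X$ be a point of type $\tD_m$ or $\tE_m$. Again, $X$ may have
other singular points. Put $\tau_P=(m-2)/2$ for $\tD_m$, and put
$\tau_P=2$, $3$, $5$ for $\tE_6$, $\tE_7$, $\tE_8$, respectively. Put
$k_P=2$.

\begin{theorem}
\label{theorem:non-cyclic}
The following assertions hold.
\begin{itemize}
\item[(i)] If $P$ is of type $\tD_7$ or $\tD_8$, then
$\theta_P(Z/2)\geqslant\tau_P$ for some $Z\in|-2K_X|$.
\item[(ii)] If $D$ is admissible at $P$, then $\theta_P(D)\leqslant\tau_P$.
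\end{itemize}
\end{theorem}

\begin{proof}
Denote the fork by $E_0$. To prove (i), let $W$ be the exceptional divisor
with coefficient $3$ on the two short arms, and with coefficients
$m-2,m-3,\ldots,1$ along the long arm, starting from $E_0$. Then $W^2=-6$
for both $m=7$ and $m=8$. So Lemma~\ref{lemma:RR} gives a divisor
$Z\in|-2K_X|$ with $\ord_{E_0}(Z)\geqslant m-2$.

Let us prove (ii). Each arm of $\Gamma$ has length at least $2$. On it the
function $f$ is concave and vanishes at the free end. So each of the three
slopes of $f$ leaving $E_0$ is at least $-a_0/2$. Their sum is at most
$-a_0$ by Lemma~\ref{lemma:concave}, so none of them is positive. Hence
$T(D)=a_0$, and $\theta_P(D)\leqslant\max\{a_0,1\}$ by
Theorem~\ref{theorem:local} and Lemma~\ref{lemma:admissible}.

The fundamental cycle $\Phi$ has intersection $-1$ with one exceptional
curve $E_*$, and intersection $0$ with the others. So
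$f(E_*)=\bar D\cdot\Phi\leqslant 1$. The vertex $E_*$ lies on an arm of
$\Gamma$ of length $\ell$, at distance $d$ from its free end, where
$$
(\ell,d)=(m-2,2),\quad(2,1),\quad(3,1),\quad(5,1)
$$
for $\tD_m$, $\tE_6$, $\tE_7$, $\tE_8$, respectively. By concavity,
$a_0\leqslant\ell f(E_*)/d\leqslant\ell/d=\tau_P$.
\end{proof}

\section{All points together}
\label{section:global}

Put $\tau_P=1$ for every smooth point $P\in X$. Let $D\sim_{\QQ}-K_X$ be
any effective $\QQ$-divisor, let $P$ be any point, and let $C\in|-K_X|$ be
the chosen curve through $P$. Apply Remark~\ref{remark:convexity} with
$\Delta=C$ if $D\ne C$. Then Lemma~\ref{lemma:admissible} and
Theorems~\ref{theorem:cyclic} and~\ref{theorem:non-cyclic} give
\begin{equation}
\label{equation:global}
\theta_P(D)\leqslant\max\{\theta_P(C),\ \tau_P\}
\leqslant\max\{1/\lct_1(X),\ \tau_P\}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
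Call a point \emph{special} if it is of type $\tA_4,\ldots,\tA_8$, $\tD_7$
or $\tD_8$. If $P$ is not special, then $\tau_P\leqslant 1/\lct_1(X)$ by
Lemma~\ref{lemma:Kodaira} and the inequality $\lct_1(X)\leqslant 1$. So if
$X$ has no special points, then $\lct(X)=\lct_1(X)$ by
\eqref{equation:global}.

Let $P$ be a special point. Since $\pi$ contracts at most $8$ curves, a
second special point can exist only if both are of type $\tA_4$. Therefore
$$
\min\{\lct_1(X),1/\tau_P\}\leqslant\lct(X)\leqslant\lct_{k_P}(X)
\leqslant\min\{\lct_1(X),1/\tau_P\}.
$$
The first inequality follows from \eqref{equation:global}. The last one
follows from part (i) of Theorems~\ref{theorem:cyclic}
and~\ref{theorem:non-cyclic}, since $\lct_k(X)\leqslant\lct_1(X)$ for all
$k$. So all three are equalities.

Suppose that $P$ is not of type $\tA_4$. Then at most $3$ exceptional
curves lie over the other singular points, so these points are cyclic. By
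Lemma~\ref{lemma:Kodaira}, we have $\lct_1(X)\geqslant 2/3$ if $P$ is
cyclic, and $\lct_1(X)=1/2$ if it is not. In both cases the minimum above
equals $1/\tau_P$. This proves the formula. The claim about $\tA_7+\tA_1$
follows from Lemma~\ref{lemma:branch}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:pencils}]
Here $\tau_P\leqslant 3/2$ and $\theta_P(C)\leqslant 3/2$ for all $P$, so
$\lct(X)\geqslant 2/3$. We claim that only finitely many effective
$\QQ$-divisors $D\sim_{\QQ}-K_X$ satisfy $\mathrm{c}(X,D)=2/3$.

Suppose that $\theta_P(D)=3/2$. If $D=C$, then $D$ is one of the finitely
many members of $|-K_X|$ whose threshold is less than $1$. Otherwise write
$D=\lambda C+(1-\lambda)D'$ as in Remark~\ref{remark:convexity}. Then
$\theta_P(D')=3/2$, so $P$ is of type $\tA_5$ or $\tA_6$. Thus
$\theta_P(C)\leqslant 1$ by Lemma~\ref{lemma:Kodaira}, which forces
$\lambda=0$. So $D$ is admissible, and it is determined by $P$ by
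Theorem~\ref{theorem:cyclic}\,(iii). This proves the claim.

For fixed $k$, the number $\mathrm{c}(X,B/k)$ takes finitely many values
as $B$ runs through $|-kK_X|$ (apply \cite[Lemma~4.8]{Mu02} on $\bar X$).
So there is an $\epsilon>0$ such that
$\mathrm{c}(X,B/k)\geqslant 2/3+\epsilon$ for all but finitely many $B$.
Every pencil contains a divisor satisfying this inequality, and the
threshold of a pencil is at least that of any of its members. Hence
$\lct_{k,2}(X)\geqslant 2/3+\epsilon$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ch08}
I.~Cheltsov, \emph{Log canonical thresholds of del Pezzo surfaces},
Geom. Funct. Anal. \textbf{18} (2008), 1118--1144.

\bibitem{Ch09}
I.~Cheltsov, \emph{On singular cubic surfaces},
Asian J. Math. \textbf{13} (2009), 191--214.

\bibitem{Ch14}
I.~Cheltsov, \emph{Del Pezzo surfaces and local inequalities},
in: Automorphisms in birational and affine geometry, Springer, 2014;
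arXiv:1311.5260.

\bibitem{CK14}
I.~Cheltsov, D.~Kosta, \emph{Computing $\alpha$-invariants of singular del
Pezzo surfaces}, J. Geom. Anal. \textbf{24} (2014), 798--842;
arXiv:1010.0043.

\bibitem{CW10}
X.~Chen, B.~Wang, \emph{Remarks on K\"ahler Ricci flow},
J. Geom. Anal. \textbf{20} (2010), 335--353.

\bibitem{DK01}
J.-P.~Demailly, J.~Koll\'ar, \emph{Semi-continuity of complex singularity
exponents and K\"ahler--Einstein metrics on Fano orbifolds},
Ann. Sci. \'Ecole Norm. Sup. \textbf{34} (2001), 525--556.

\bibitem{De80}
M.~Demazure, \emph{Surfaces de Del Pezzo II--V},
Lecture Notes in Math. \textbf{777}, Springer, 1980.

\bibitem{FJ04}
C.~Favre, M.~Jonsson, \emph{The valuative tree},
Lecture Notes in Math. \textbf{1853}, Springer, 2004.

\bibitem{KSC04}
J.~Koll\'ar, K.~Smith, A.~Corti, \emph{Rational and nearly rational
varieties}, Cambridge University Press, 2004.

\bibitem{Ko09}
D.~Kosta, \emph{Del Pezzo surfaces with Du Val singularities},
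arXiv:0904.0943.

\bibitem{Mu02}
M.~Musta\c{t}\u{a}, \emph{Singularities of pairs via jet schemes},
J. Amer. Math. Soc. \textbf{15} (2002), 599--615.

\bibitem{OSS16}
Y.~Odaka, C.~Spotti, S.~Sun, \emph{Compact moduli spaces of del Pezzo
surfaces and K\"ahler--Einstein metrics},
J. Differential Geom. \textbf{102} (2016), 127--172.

\bibitem{Pae24}
E.~Paemurru, \emph{Reading the log canonical threshold of a plane curve
singularity from its Newton polyhedron}, arXiv:2404.18238.

\bibitem{Pa03}
J.~Park, \emph{A note on del Pezzo fibrations of degree $1$},
Comm. Algebra \textbf{31} (2003), 5755--5768; arXiv:math/0104134.

\bibitem{PW10}
J.~Park, J.~Won, \emph{Log canonical thresholds on del Pezzo surfaces of
degrees $\geqslant 2$}, Nagoya Math. J. \textbf{200} (2010), 1--26.

\bibitem{Pr00}
Yu.~Prokhorov, \emph{Blow-ups of canonical singularities},
in: Algebra (Moscow, 1998), de Gruyter, 2000, 301--317.

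\bibitem{Ti87}
G.~Tian, \emph{On K\"ahler--Einstein metrics on certain K\"ahler manifolds
with $c_1(M)>0$}, Invent. Math. \textbf{89} (1987), 225--246.

\bibitem{Ur83}
T.~Urabe, \emph{On singularities on degenerate del Pezzo surfaces of
degree $1$, $2$}, Proc. Sympos. Pure Math. \textbf{40}, Part 2 (1983),
587--591.

\bibitem{Wa10}
B.~Wang, \emph{Ricci flow on orbifold}, arXiv:1003.0151.

\end{thebibliography}

\end{document}
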